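\documentclass[10pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\makeatletter
\let\c@subsection\c@equation
\makeatother

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{thm-a}{Theorem A}
\newtheorem*{thm-b}{Theorem B}
\newtheorem*{thm-c}{Theorem C}
\newtheorem*{thm-d}{Theorem D}
\newtheorem*{cor*}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ci}{C^\infty}
\newcommand{\ra}{\rightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\dfn}{\textbf}
\newcommand{\nm}[1]{\lVert #1\rVert}

\title{Smooth projections are flat over the line and not over the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
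We show that for $m\geq1$ the ring $\Ci(\R^{n+m})$ is flat over
$\Ci(\R^n)$ if and only if $n\leq1$. The same holds for any submersion
with fibers of positive dimension. It follows that simplicial
$\Ci$-rings do not form a left proper model category, and that no
ordinary algebraic theory gives a left proper model for their homotopy
theory.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$\Ci$-ring} is an algebra over the theory whose $n$-ary
operations are the smooth functions on $\R^n$ \cite{MR}. Simplicial
$\Ci$-rings play the role in derived differential geometry that
simplicial commutative rings play in derived algebraic geometry
\cite{Spivak}, \cite{BN}, \cite{Steffens}. A basic fact on the
algebraic side is that $A[t]$ is flat over $A$. Because of it, the
product of a scheme with an affine space need not be derived, and
simplicial commutative rings form a left proper model category.

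Adjoining $m$ free generators to the $\Ci$-ring $\Ci(\R^n)$ gives
$\Ci(\R^{n+m})$. So one is led to ask: is $\Ci(\R^{n+m})$ \emph{flat}
over $\Ci(\R^n)$? Concretely, suppose that
$\sum_i f_i(x)a_i(x,t)=0$, all functions being smooth. Must $a$ be a
finite combination, with smooth coefficients, of solutions which do not
depend on $t$?

The closest earlier work is that of Steffens \cite[\S4]{Steffens}. He
discusses the expectation that adjoining free generators to any
simplicial $\Ci$-ring is a flat extension, reformulates it, and proves
related flatness theorems from classical results on ideals of smooth
functions. When the sum has one term the answer to the question is
yes, by the theorem of Qu\^e and Reyes on functions which vanish to
infinite order along a closed set \cite{QR}. To our knowledge the
general question has been open for every $n\geq1$. We answer it in all
dimensions.

\begin{thm-a}
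Let $M'\ra M$ be a submersion of non-empty manifolds, with
$\dim M'>\dim M$. Then $\Ci(M')$ is flat over $\Ci(M)$ if and only if
$\dim M\leq1$. If $\dim M\geq2$, flatness fails even for the rings of
germs at a point of $M'$ and at its image.
\end{thm-a}

In particular, the expectation just mentioned is false. The fibers
enter the proof only as a source of coefficients, and we also obtain

\begin{thm-b}
Let $M$ be a non-empty manifold and $E$ a Fr\'echet space. Then
$\Ci(M,E)$ is flat over $\Ci(M)$ if and only if $\dim M\leq1$ or $E$ is
finite dimensional.
\end{thm-b}

Our approach to the homotopical side of the problem comes from Rezk
\cite{Rezk}. His idea is to treat properness as a property of the
\emph{theory}. Algebras under a given algebra are algebras over a new
theory, weakly equivalent theories have Quillen equivalent categories
of algebras, and everything comes down to the effect of adjoining free
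generators. He makes that operation well behaved by passing to a
cofibrant theory. Here we ask how it behaves for the theory of
$\Ci$-rings itself, which he does not consider.

Call a map \dfn{left proper} if all of its pushouts along cofibrations
are weak equivalences. Write $X\{m\}$ for the result of adjoining $m$
free generators to $X$.

\begin{thm-c}
Let $A$ be a $\Ci$-ring and $w\colon X\ra A$ a weak equivalence from a
cofibrant simplicial $\Ci$-ring.
\begin{enumerate}
\item[(1)] If $A$ is generated by one element, then $w$ is left proper.
\item[(2)] There are $f_1,f_2,f_3\in\Ci(\R^2)$ such that for
$A=\Ci(\R^2)/(f_1,f_2,f_3)$ we have $\pi_1(X\{1\})\neq0$. For this $A$
the map $w$ is not left proper.
\end{enumerate}
\end{thm-c}

Thus the derived product of a finitely presented affine $\Ci$-scheme
with a line can fail to be classical.

\begin{cor*}
The model category of simplicial $\Ci$-rings is not left proper.
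\end{cor*}

By \cite[Theorem B]{Rezk} there is a \emph{simplicial} theory whose
algebras give a proper model for simplicial $\Ci$-rings. The
simplicial direction cannot be dispensed with.

\begin{thm-d}
Let $S$ be an ordinary (possibly multi-sorted) theory, and suppose that
simplicial $S$-algebras and simplicial $\Ci$-rings have equivalent
underlying $\infty$-categories. Then the model category of simplicial
$S$-algebras is not left proper.
\end{thm-d}

The proofs have three parts. We (a) use Rezk's results to reduce
Theorem C to the vanishing of certain $\Tor$ groups
(\ref{prop-criterion}, \ref{lemma-tor}); (b) construct three functions
on the plane, and use a single free generator to gather unboundedly
many of their syzygies into one relation \eqref{prop-plane}; and (c)
show that on an interval the number of syzygies needed is bounded in
terms of the number of functions \eqref{thm-interval}. Parts (b) and
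(c) are analytic, and (c) takes up most of the paper. The estimate it
provides does not depend on the functions $f_i$, and may have other
uses.

The following heuristic, which is not used in the proofs, accounts for
the threshold. Smooth functions on $\R^n$ can have structure at any
small scale $\eps$, and $\eps$ acts as one more variable. Over a
regular local ring of dimension two, syzygy modules are free. In
dimension three, a three-generated ideal can require arbitrarily many
syzygies (compare \cite{Bruns}).

\subsection{Notation and conventions}

Manifolds are Hausdorff, second countable, of pure dimension and
without boundary. Vector spaces are real. We write $T$ for the theory
of $\Ci$-rings, so that the free algebra on $n$ generators is
$T(n)=\Ci(\R^n)$. An \emph{ordinary} theory is one which is simplicially
constant.

An \emph{interval} is compact and has positive length $|J|$. For a
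smooth function $u$ from $J$ to a Banach space we put
$$\nm{u}_{l,J}=\max_{0\leq j\leq l}\ |J|^j\sup_J\nm{u^{(j)}}.$$
These norms are invariant under affine changes of variable. We omit $J$
when $J=[0,1]$. Vectors and matrices carry the maximum of the norms of
their entries. A function \dfn{vanishes to infinite order} at a point
if it and all its derivatives vanish there; the word ``flat'' is kept
for modules.

\subsection{Organization of the paper}

In \S\ref{sec-proper} we relate left properness to $\Tor$ groups. In
\S\ref{sec-plane} we give the counterexample in the plane. In
\S\ref{sec-lemmas} we collect three lemmas on functions of one
variable. These are used in \S\ref{sec-finite-type} to treat relations
which are close to polynomials, and in \S\ref{sec-interval} we pass to
arbitrary relations on an interval. Theorems A--D are proved in
\S\ref{sec-proofs}.

\section{Properness and free generators}\label{sec-proper}

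In this section we express the left properness of a cofibrant
replacement in terms of commutative algebra.

\subsection{A criterion for a single map}

Simplicial algebras over a simplicial theory form a model category, with
weak equivalences and fibrations detected on underlying simplicial sets
\cite[\S7]{Rezk}. We need three more facts from that paper.
\begin{enumerate}
\item[(i)] For a simplicial $T$-algebra $X$ there is a simplicial theory
$T_X$, with $T_X(m)=X\{m\}$, whose algebras are the $T$-algebras under
$X$ \cite[\S4]{Rezk}.
\item[(ii)] A map $S\ra S'$ of single-sorted simplicial theories induces
a Quillen equivalence if and only if each $S(m)\ra S'(m)$ is a weak
equivalence \cite[8.6]{Rezk}.
\item[(iii)] A map $X\ra X'$ in a model category is left proper if and
only if it induces a Quillen equivalence between the categories of
objects under $X$ and under $X'$ \cite[2.5]{Rezk}.
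\end{enumerate}
They give a version for one map of the criterion \cite[9.1]{Rezk}.

\begin{prop}\label{prop-criterion}
A map $X\ra X'$ of simplicial $\Ci$-rings is left proper if and only if
$X\{m\}\ra X'\{m\}$ is a weak equivalence for all $m\geq0$.
\end{prop}
\begin{proof}
Apply (ii) to the map of theories $T_X\ra T_{X'}$, and translate using
(i) and (iii).
\end{proof}

\subsection{Adjoining generators to a quotient}

The next lemma is a case of the known ``unramifiedness'' property of
$\Ci$-rings; see \cite{Spivak} and \cite{Steffens}. We include a proof.

\begin{lemma}\label{lemma-tor}
Let $A$ be a quotient of $T(n)$, and let $X\ra A$ be a weak equivalence
with $X$ cofibrant. Then
$$\pi_i(X\{m\})\cong\Tor_i^{\Ci(\R^n)}\bigl(A,\Ci(\R^{n+m})\bigr).$$
\end{lemma}
\begin{proof}
Call a map $B\ra B'$ of simplicial $\Ci$-rings \emph{algebraic} if, for
every $B\ra C$, the natural map from $B'\otimes^{\mathbf L}_BC$ to the
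homotopy pushout in simplicial $\Ci$-rings is a weak equivalence. The
forgetful functor to simplicial commutative rings preserves filtered
homotopy colimits and realizations of simplicial objects, since these
are computed on underlying simplicial sets. Hence algebraic maps are
closed under homotopy cobase change, transfinite composition, and
realization of simplicial diagrams of maps.

The map $T(1)\ra T(0)$ which sets the generator $x$ to $0$ is algebraic.
Indeed, any $C$ under $T(1)$ is weakly equivalent to a realization of
algebras $T(1\amalg K)$ with $K$ a set. For these the claim amounts to
the exactness of
$$0\ra T(1\amalg K)\xrightarrow{\ x\ }T(1\amalg K)\ra T(K)\ra0,$$
which is Hadamard's lemma.

If $K$ is finite and non-empty, the fold map $T(K)\ra T(1)$ is, after a
linear change of coordinates, a composite of homotopy cobase changes of
$T(1)\ra T(0)$. So it is algebraic. Taking realizations shows that
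$T(\partial\Delta[k])\ra T(\Delta[0])$ is algebraic for $k\geq1$. The
same then holds for the weakly equivalent map
$T(\partial\Delta[k])\ra T(\Delta[k])$.

The groups $\pi_i(X\{m\})$ do not depend on the choice of $X$. Since
$T(n)\ra A$ is surjective, we may build $X$ from $T(n)$ by attaching
cells of dimension at least $1$. All stages are cofibrant, so these
attachments are homotopy pushouts, and $T(n)\ra X$ is algebraic.
Finally, $X\{m\}$ is the homotopy pushout of $X\leftarrow T(n)\ra
T(n+m)$.
\end{proof}

\section{A relation in the plane}\label{sec-plane}

In this section we construct the counterexample. It rests on two
observations. The first goes back to Chase's study of products of flat
modules \cite{Chase}: flatness of a large module forces a whole family
of syzygies to lie in a finitely generated module of syzygies. The
second is that the ideal of a small triangular lattice approximates a
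power of the maximal ideal, which needs many generators.

\subsection{Relations and trivializations}\label{subsec-relations}

Let $R$ be a commutative ring and $B$ an $R$-module. A \dfn{relation}
of length $k$ is a pair $(f,a)\in R^k\times B^k$ with
$f\cdot a=\sum_if_ia_i=0$. A \dfn{syzygy} of $f$ is a vector $b\in R^k$
with $f\cdot b=0$. A \dfn{trivialization} of $(f,a)$ of \dfn{size} $N$
is an expression
$$a=\sum_{j=1}^N b_jc_j,$$
where the $b_j$ are syzygies of $f$ and $c_j\in B$. For fixed $f$, the
group $\Tor_1^R(R/(f_1,\dots,f_k),B)$ is the group of relations modulo
those which admit a trivialization. Thus $B$ is flat if and only if
every relation admits a trivialization.

\subsection{Triangular lattices}

Fix an integer $d\geq1$ and a number $\eps>0$. Define polynomials in
$u,v$ by
$$U_i=\prod_{s=0}^{i-1}(u-s\eps),\qquad
V_i=\prod_{s=0}^{i-1}(v-s\eps),\qquad
W=\prod_{s=d}^{2d-2}(u+v-s\eps),$$
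and put $g_i=U_iV_{d-i}$ for $0\leq i\leq d$. Let $\Lambda$ be the set of
points $(s\eps,s'\eps)$ with $s,s'$ non-negative integers and
$s+s'\leq d-1$, and let $q_i=(i\eps,(d-i)\eps)$. The polynomials $U_d$,
$V_d$ and $g_i$ vanish on $\Lambda$, while $W$ has no zero there. Also
\begin{equation}\label{eq-dual}
g_j(q_i)=\delta_{ij}\,i!\,(d-i)!\,\eps^d .
\end{equation}

The product $Wg_i$ vanishes at all points $(s\eps,s'\eps)$ with
$0\leq s,s'\leq d-1$. Its remainder on division by $U_d$ and $V_d$ has
degree less than $d$ in each variable, and so is zero. Both divisors are
monic, so this gives
\begin{equation}\label{eq-syz}
Wg_i=\alpha_iU_d+\beta_iV_d,
\end{equation}
where $\alpha_i$ and $\beta_i$ are polynomials in $u$, $v$ \emph{and}
$\eps$.

If $h$ is a smooth function vanishing on $\Lambda$, then
\begin{equation}\label{eq-diff}
|h(q_i)|\leq\eps^d\sup_{[0,d\eps]^2}|\partial_u^i\partial_v^{d-i}h|.
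\end{equation}
To see this, form the forward difference of $h$ at the origin with step
$\eps$, of order $i$ in $u$ and $d-i$ in $v$. All of its nodes except
$q_i$ lie in $\Lambda$, so it equals $h(q_i)$. It also equals $\eps^d$
times an average of $\partial_u^i\partial_v^{d-i}h$.

\begin{prop}\label{prop-plane}
There is a relation $(f,a)$ of length $3$ in the $\Ci(\R^2)$-module
$\Ci(\R^2\times\R)$ whose germ at the origin admits no trivialization.
\end{prop}
\begin{proof}
Choose a sequence $d(\nu)$, $\nu\geq1$, of positive integers which takes
every value infinitely often. Let $p_\nu=(2^{-\nu},0)$. Choose functions
$\chi_\nu\in\Ci(\R^2)$ with disjoint compact supports, such that
$\chi_\nu=1$ near $p_\nu$. For $0\leq i\leq d(\nu)$ choose distinct
points $t_{\nu,i}\in(0,1/\nu)$, and compactly supported
$\psi_{\nu,i}\in\Ci(\R)$ with $\psi_{\nu,i}(t_{\nu,j})=\delta_{ij}$. Put
\begin{align*}
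f&=\sum_\nu\lambda_\nu\chi_\nu\,(U_d,\ V_d,\ W),\\
a&=\sum_\nu\lambda_\nu\chi_\nu\sum_{i=0}^{d}\psi_{\nu,i}(t)\,
(-\alpha_i,\ -\beta_i,\ g_i).
\end{align*}
In the $\nu$th terms $d=d(\nu)$, $\eps=\eps_\nu$, and $(u,v)$ are the
standard coordinates centered at $p_\nu$.

The constants are chosen in the following order. First take
$\lambda_\nu>0$ so small that the $\nu$th terms have $C^\nu$-norm at
most $2^{-\nu}$ for \emph{all} $\eps\in(0,1]$. This is possible because
they depend polynomially on $\eps$. Then take
$0<\eps_\nu\leq\min(1,\lambda_\nu/\nu)$ so small that $\chi_\nu=1$ on
the square $0\leq u,v\leq d\eps_\nu$, and so that these squares tend to
the origin. The series converge to smooth functions, and $f\cdot a=0$ by
\eqref{eq-syz}.

Suppose that $a=\sum_{r=1}^Nb_rc_r$ near the origin, where $N\geq1$ and
$f\cdot b_r=0$ near the origin. Let $h_r$ be the third component of
$b_r$. On a small neighborhood of the origin, let $K$ bound all
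derivatives of order at most $N$ of the $h_r$ and $c_r$. Consider large
$\nu$ with $d=d(\nu)=N$.

On the lattice $\Lambda$ at $p_\nu$ we have $f_1=f_2=0$ and $f_3\neq0$.
Hence $h_r$ vanishes there, and $|h_r(q_i)|\leq K\eps_\nu^d$ by
\eqref{eq-diff}. Evaluate the third component of $a$ at
$(q_i,t_{\nu,j})$. By \eqref{eq-dual},
$$\lambda_\nu\,\delta_{ij}\,i!\,(d-i)!\,\eps_\nu^d
=\sum_{r=1}^Nh_r(q_i)\,c_r(q_i,t_{\nu,j}).$$
Replacing $c_r(q_i,t_{\nu,j})$ by $c_r(p_\nu,t_{\nu,j})$ changes it by at
most $Kd\eps_\nu$. Therefore
$$\Bigl|\,\delta_{ij}\,i!\,(d-i)!-
\frac{1}{\lambda_\nu\eps_\nu^d}\sum_{r=1}^Nh_r(q_i)\,c_r(p_\nu,t_{\nu,j})
\Bigr|\leq\frac{N^2K^2}{\nu}\qquad(0\leq i,j\leq N).$$
Letting $\nu\ra\infty$, we find that an invertible matrix of size $N+1$
is a limit of matrices of rank at most $N$. This is a contradiction.
\end{proof}

\section{Three lemmas in one variable}\label{sec-lemmas}

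In this section we prepare the tools for \S\ref{sec-finite-type}. All
functions are defined on $[0,1]$, and $E$ denotes a Banach space. No
constant depends on $E$.

\subsection{Division by a polynomial with real roots}

\begin{lemma}\label{lemma-division}
Let $Q$ be a monic polynomial of degree at most $n$ with all its roots
in $[0,1]$. Every $u\in\Ci([0,1],E)$ can be written $u=\bar u+Q\hat u$,
where $\bar u$ is a polynomial of degree less than that of $Q$, and
$\hat u$ is smooth. The coefficients of $\bar u$ have norm at most
$C(n)\nm{u}_n$, and $\nm{\hat u}_l\leq\nm{u}_{l+n}$ for all $l$.
\end{lemma}
\begin{proof}
Apply the formula $u(x)=u(z)+(x-z)\int_0^1u'(z+s(x-z))\,ds$ once for
each root $z$ of $Q$.
\end{proof}

The next lemma lets us replace a function of bounded vanishing order by
such a polynomial. We cannot simply use the real zeros of the function,
since it may be very small at points where it does not vanish.

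\begin{lemma}\label{lemma-multiple}
Given $D,l\geq0$, there are $n$ and $C$ with the following property.
Let $g$ be a smooth real function with
$$\nm{g}_{\max(D+1,l)}\leq4,\qquad
\max_{j\leq D}|g^{(j)}(x)|\geq\tfrac16\quad\text{for all $x$.}$$
Then $g$ has finitely many zeros, and there is a smooth $h$ with
$\nm{h}_l\leq C$ such that $Q=gh$ is a monic polynomial of degree at
most $n$ with all its roots in $[0,1]$.
\end{lemma}
\begin{proof}
Cut $[0,1]$ into $48$ equal pieces. On each piece there is a $j\leq D$
such that $|g^{(j)}|\geq\frac1{12}$ throughout. By Rolle's theorem, each
of $g,\dots,g^{(j-1)}$ has at most $D$ zeros on that piece. Let $Z$
consist of all these zeros, together with the endpoints of the pieces.
Then $Z$ has at most $48D^2+49$ elements, and it contains the zeros of
$g$.

We claim that on each piece
$$|g^{(i)}(x)|\geq c\,\dist(x,Z)^{j-i}\qquad(0\leq i\leq j),$$
with $c>0$ depending only on $D$. This is clear for $i=j$, and we argue
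by descending induction. Let $r=\dist(x,Z)>0$. On $[x-r/2,x+r/2]$ the
functions $g^{(i)}$ and $g^{(i+1)}$ have constant sign, and
$|g^{(i+1)}|\geq c(r/2)^{j-i-1}$. As we move from $x$ to one of the two
endpoints, $|g^{(i)}|$ therefore drops by at least $c(r/2)^{j-i}$ and
remains positive. The claim follows, with a smaller $c$.

Put $\Pi=\prod_{z\in Z}(x-z)^D$. The claim gives $|\Pi|\leq c^{-1}|g|$.
The zeros of $g$ have order at most $D$, so $\Pi/g$ is smooth. Let
$Q=\Pi^{l+1}$ and $h=Q/g$. Away from $Z$, a derivative of $h$ of order
at most $l$ is a sum of boundedly many terms
$$\frac{\Pi^{\,l+1-i}}{g^{\,1+i'}}\cdot F,\qquad i+i'\leq l,$$
where $F$ is a constant times a product of derivatives of $\Pi$ and $g$
of order at most $l$. Since $l+1-i\geq1+i'$, each term is bounded in
terms of $D$ and $l$. The bound extends over $Z$ by continuity.
\end{proof}

\subsection{Polynomial systems}

The last lemma bounds the number of generators independently of the
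degree. Its proof is the wandering subspace argument from the theory of
the shift operator \cite{Halmos}.

\begin{lemma}\label{lemma-hardy}
Let $\Gamma$ be a matrix of real polynomials with $p$ columns. There
are smooth functions $\theta_1,\dots,\theta_p\colon[0,1]\ra\R^p$ such
that:
\begin{enumerate}
\item[(1)] $\Gamma\theta_j=0$, and $\nm{\theta_j}_l\leq C(l)$ for all
$l$;
\item[(2)] if $s$ is an $E^p$-valued polynomial of degree less than $n$
with $\Gamma s=0$, and its coefficients have norm at most $1$, then
$s=\sum_j\theta_j\gamma_j$ for some $\gamma_j\in\Ci([0,1],E)$ with
$\nm{\gamma_j}_l\leq C(l,n,p)$ for all $l$.
\end{enumerate}
The constants do not depend on $\Gamma$.
\end{lemma}
\begin{proof}
Let $H$ be the Hilbert space of power series $\sum_is_i(x/2)^i$ with
square summable real coefficients. Such a series converges for $|x|<2$,
and $\nm{s}_l\leq C(l)\nm{s}_H$ by the Cauchy--Schwarz inequality.
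Multiplication by $x/2$ is an isometry $\sigma$ of $H^p$.

Let $\mathcal K\subset H^p$ be the closed subspace of solutions of
$\Gamma s=0$. Then $\sigma\mathcal K$ consists of exactly those elements
of $\mathcal K$ which vanish at $0$. Evaluation at $0$ is therefore
injective on the orthogonal complement $\mathcal W$ of
$\sigma\mathcal K$ in $\mathcal K$, so $\dim\mathcal W\leq p$. Take for
the $\theta_j$ an orthonormal basis of $\mathcal W$, padded with zeros.
This gives (1).

Since $\bigcap_i\sigma^i\mathcal K=0$, the space $\mathcal K$ is the
orthogonal sum of the $\sigma^i\mathcal W$. So each $s\in\mathcal K$
equals $\sum_j\theta_j\gamma_j$, where
$$\gamma_j=\sum_i\langle s,\sigma^i\theta_j\rangle(x/2)^i,\qquad
\nm{\gamma_j}_H\leq\nm{s}_{H^p}.$$
This proves (2) when $E=\R$. In general, choose an orthonormal basis
$s_1,\dots,s_r$ of the space of real polynomial solutions of degree less
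than $n$; here $r\leq np$. Then $s=\sum_is_ie_i$, where
$e_i=\langle s,s_i\rangle\in E$ has norm at most $C(n,p)$. (Both
assertions can be checked after applying linear functionals.) Now apply
the scalar case to each $s_i$.
\end{proof}

\section{Relations of finite type}\label{sec-finite-type}

In this section we state the main estimate and carry out the local part
of its proof.

\subsection{The main estimate}

By a \dfn{relation on $J$} we mean a relation in the $\Ci(J)$-module
$\Ci(J,E)$, where $J$ is an interval and $E$ is a Banach space. The
\dfn{$l$-cost} of a trivialization $a=\sum b_jc_j$ is
$$\bigl(\max_j\nm{b_j}_{l,J}\bigr)\cdot\bigl(\max_j\nm{c_j}_{l,J}\bigr).$$
If the $l$-cost is at most $\kappa\kappa'$, with $\kappa,\kappa'>0$, we
can rescale so that $\nm{b_j}_{l,J}\leq\kappa$ and
$\nm{c_j}_{l,J}\leq\kappa'$. (If the cost is $0$, then $a=0$ and we take
all terms to be zero.) Define integers by
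$$N_0=0,\qquad N'_k=2k+2N_{k-1},\qquad N_k=4N'_k.$$

\begin{thm}\label{thm-interval}
For all $k,l\geq0$ there are $L$ and $C$ such that every relation
$(f,a)$ of length $k$ on an interval $J$ has a trivialization of size
$N_k$ with $l$-cost at most $C\nm{a}_{L,J}$.
\end{thm}

The constants depend only on $k$ and $l$. The functions $b_j$ and $c_j$
are infinitely differentiable, although only $l$ of their derivatives
are estimated.

The proof is by induction on $k$, the case $k=0$ being empty. For the
rest of this section and throughout \S\ref{sec-interval}, we fix
$k\geq1$ and \emph{assume the theorem for relations of length $k-1$}.
Constants are allowed to depend on $k$.

\subsection{The local step}

\begin{prop}\label{prop-local}
Given $D,l\geq0$, there are $L=L(D,l)>D$ and $C=C(D,l)$ with the
following property. Let $(f,a)$ be a relation of length $k$ on an
interval $I$, let $x_0\in I$, and put
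$$\mu=\max_{j\leq D}|I|^j\nm{a^{(j)}(x_0)}.$$
Suppose that $\mu>0$ and that
\begin{equation}\label{eq-type}
|I|^j\sup_I\nm{a^{(j)}}\leq\mu/2\qquad\text{for $D<j\leq L$.}
\end{equation}
Then $(f,a)$ has a trivialization of size $N'_k$ with $l$-cost at most
$C\mu$.
\end{prop}
\begin{proof}
We may assume that $I=[0,1]$ and $\mu=1$. Let $n$ be the integer given
by \eqref{lemma-multiple} for $D$ and $l$. Take $L$ to be at least
$D+1$, at least $l+n$, and at least the integer given by
\eqref{thm-interval} for length $k-1$ and order $l+n$. Below,
``bounded'' means bounded in terms of $k$, $D$ and $l$.

We first find a good syzygy. Taylor's formula and \eqref{eq-type} give
$\nm{a}_L\leq4$. After reordering the coordinates, there is a functional
$\varphi$ on $E$ of norm $1$ such that $\varphi(a_1^{(j)}(x_0))=1$ for
some $j\leq D$. Let $b=\varphi\circ a$. It is a syzygy of $f$, and
$\nm{b}_L\leq4$. Split off first coordinates:
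$$f=(f_1,f'),\qquad a=(a_1,a'),\qquad b=(g,b').$$
Expanding the derivatives of $g$ about any point $x$, and evaluating at
$x_0$, gives $1\leq3\max_{j\leq D}|g^{(j)}(x)|+\frac12$. So
\eqref{lemma-multiple} applies to $g$. We obtain $Q=gh$, and $g$ has
finitely many zeros.

Next we eliminate the first coordinate. We have
$$f'\cdot(ga'-b'a_1)=-gf_1a_1+f_1ga_1=0,$$
which is a relation of length $k-1$. By the inductive assumption
$$ga'-b'a_1=\sum_{j=1}^{N_{k-1}}b'_jc'_j,\qquad f'\cdot b'_j=0,$$
with $\nm{b'_j}_{l+n}$ and $\nm{c'_j}_{l+n}$ bounded. Let $q=1+N_{k-1}$.
Let $G$ be the $(k-1)\times q$ matrix with columns
$b',b'_1,b'_2,\dots$, and let $v=(a_1,c'_1,c'_2,\dots)$. Then
$ga'=Gv$. In other words, $(a',v)$ is an $E$-valued solution of the
system
\begin{equation}\label{eq-system}
gw=Gy
\end{equation}
in the unknowns $(w,y)$.

If $(w,y)$ is any real smooth solution of \eqref{eq-system}, then
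$(y_1,w)$ is a syzygy of $f$. Indeed, $f'\cdot Gy=-f_1gy_1$, so that
$g(f_1y_1+f'\cdot w)=0$, and $g$ is non-zero on a dense set. It
therefore suffices to write $(a',v)$ as a combination of $N'_k$ real
solutions of \eqref{eq-system}, with the solutions and the coefficients
bounded in $\nm{\cdot}_l$.

To do so we reduce modulo $Q$. By \eqref{lemma-division}, write
$$g=\bar g+Q\hat g,\quad G=\bar G+Q\hat G,\quad
a'=\bar a+Q\hat a,\quad v=\bar v+Q\hat v.$$
The barred polynomials have bounded coefficients, and the hatted
functions are bounded in $\nm{\cdot}_l$. The polynomial
$\bar g\bar a-\bar G\bar v$ is a smooth multiple of $Q$. As all roots of
$Q$ lie in $[0,1]$, it equals $Q\bar u$ for a polynomial $\bar u$, which
has degree less than $n$ and bounded coefficients. Thus
$(\bar a,\bar v,\bar u)$ solves the polynomial system
$$\bar gw-\bar Gy-Qu=0,$$
which has $p=2(k-1)+q$ unknowns. By \eqref{lemma-hardy} there are real
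solutions $(w_j,y_j,u_j)$ of this system and $E$-valued functions
$\gamma_j$, for $1\leq j\leq p$, all bounded in $\nm{\cdot}_l$, such that
$\bar v=\sum_jy_j\gamma_j$.

Finally we correct these to solutions of \eqref{eq-system}. We have
$$gw_j-Gy_j=Q\,(u_j+\hat gw_j-\hat Gy_j).$$
Since $Q=gh$, the pair $(\tilde w_j,y_j)$ solves \eqref{eq-system},
where
$$\tilde w_j=w_j-h\,(u_j+\hat gw_j-\hat Gy_j).$$
So does $(hGe_i,Qe_i)$, for each standard basis vector $e_i\in\R^q$. All
these solutions are bounded in $\nm{\cdot}_l$. We claim that
$$(a',v)=\sum_{j=1}^p(\tilde w_j,y_j)\,\gamma_j
+\sum_{i=1}^q(hGe_i,Qe_i)\,\hat v_i.$$
The second components agree by construction. Both sides solve
\eqref{eq-system}, and $g$ is non-zero on a dense set, so the first
components agree as well. The number of terms is $p+q=N'_k$.
\end{proof}

\section{Relations on an interval}\label{sec-interval}

In this section we complete the proof of \eqref{thm-interval}. We cut
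the interval into pieces on which \eqref{prop-local} applies. Where the
pieces are short, $a$ is small, and this pays for the derivatives of the
cutoff functions. Decompositions of this kind are due to Whitney
\cite{Whitney}. The scale function in \eqref{prop-finite-order} is of
the type used by Fefferman and Phong \cite{FP}, and the argument at
zeros of infinite order follows the classical factorization of such
functions \cite[Ch.\ V]{Tougeron}.

\subsection{Covers and gluing}

\begin{lemma}\label{lemma-cover}
Let $\rho\colon[0,1]\ra[0,1]$ be $1$-Lipschitz, and let
$\Omega=\{\rho>0\}$. There are a locally finite cover $\mathcal I$ of
$\Omega$ by intervals $I\subset\Omega$, and functions
$\chi_I\in\Ci([0,1])$ supported in $I$, such that:
\begin{enumerate}
\item[(1)] $3|I|\leq\rho\leq11|I|$ on $I$;
\item[(2)] $\mathcal I$ is the union of two disjoint families, each
consisting of pairwise disjoint intervals;
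\item[(3)] $\sum_I\chi_I^2=1$ on $\Omega$, and
$\nm{\chi_I}_{j,I}\leq C(j)$ for all $j$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take the maximal dyadic intervals $I_0\subset[0,1]$ satisfying
$4|I_0|\leq\min_{I_0}\rho$. They cover $\Omega$ and have disjoint
interiors. The parent of $I_0$ fails the condition, so
$4|I_0|\leq\rho\leq10|I_0|$ on $I_0$. Hence the cover is locally finite
in $\Omega$, and the lengths of adjacent intervals differ by a factor of
at most $2$.

Let $I$ be obtained by extending $I_0$ by $|I_0|/8$ at each end and
intersecting with $[0,1]$. Then (1) holds. Two of the $I$ meet only if
the corresponding $I_0$ are adjacent, so assigning the intervals in each
component of $\Omega$ alternately to two families gives (2). By
rescaling a fixed bump function, choose $\varphi_I$ equal to $1$ on
$I_0$ and supported within distance $|I_0|/16$ of it. Then
$\chi_I=\varphi_I/(\sum_{I'}\varphi_{I'}^2)^{1/2}$ satisfies (3).
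\end{proof}

\begin{lemma}\label{lemma-glue}
Let $\rho$ and $\mathcal I$ be as in \eqref{lemma-cover}, and let
$(f,a)$ be a relation on $[0,1]$ with $a=0$ outside $\Omega$. Suppose
given integers $s(I)\geq l$ for $I\in\mathcal I$, each value occurring
only finitely often. Suppose that on each $I$ the relation has a
trivialization of size $N$ with $s(I)$-cost at most $C_0|I|^{2s(I)}$.
Then $(f,a)$ has a trivialization of size $2N$ with $l$-cost at most
$C(l)C_0$.
\end{lemma}
\begin{proof}
Rescale the given trivializations so that
$$\nm{b^I_j}_{s(I),I}\leq|I|^{s(I)},\qquad
\nm{c^I_j}_{s(I),I}\leq C_0|I|^{s(I)}.$$
For $i\leq s(I)$, the $i$th derivatives of $\chi_Ib^I_j$ and
$\chi_Ic^I_j$ then have norm at most $C(i)|I|^{s(I)-i}$ and
$C(i)C_0|I|^{s(I)-i}$ respectively. For each of the two families
$\mathcal F\subset\mathcal I$ put
$$b^{\mathcal F}_j=\sum_{I\in\mathcal F}\chi_Ib_j^I,\qquad
c^{\mathcal F}_j=\sum_{I\in\mathcal F}\chi_Ic_j^I.$$
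The terms have disjoint supports. If there are infinitely many, they
tend to zero in every $C^i$-norm, since $|I|\leq\frac13$ and
$s(I)\ra\infty$. So the sums are smooth, and they satisfy the required
bounds of order $l$. Each $b_j^{\mathcal F}$ is a syzygy of $f$, and
$\sum_{\mathcal F,j}b^{\mathcal F}_jc^{\mathcal F}_j=\sum_I\chi_I^2a=a$.
\end{proof}

\subsection{Zeros of finite order}

\begin{prop}\label{prop-finite-order}
For each $l$ there are $L_l$ and $C_l$ with the following property. If
$(f,a)$ is a relation of length $k$ on $J$, and $a$ vanishes to infinite
order at no point of $J$, then $(f,a)$ has a trivialization of size
$2N'_k$ with $l$-cost at most $C_l\nm{a}_{L_l,J}$.
\end{prop}
\begin{proof}
Put $n=2l+1$ and $L_l=L(n-1,l)\geq n$, in the notation of
\eqref{prop-local}. We may assume that $J=[0,1]$ and
$\nm{a}_{L_l}=1$. Define
$$\rho_0(x)=\max_{j<n}\nm{a^{(j)}(x)}^{1/(n-j)}\in[0,1].$$
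This function is $1$-Lipschitz. For if $r=\rho_0(x)$, then Taylor's
formula and the bound $\nm{a^{(n)}}\leq1$ give
$$\nm{a^{(j)}(x+h)}\leq\sum_{i=0}^{n-j}\frac{r^{n-j-i}|h|^i}{i!}
\leq(r+|h|)^{n-j}.$$

By compactness there are $D$ and $\kappa>0$ such that
$\max_{j\leq D}\nm{a^{(j)}(x)}\geq\kappa$ for all $x$. We have no control
over $D$ or $\kappa$. Choose $\tau\in(0,1]$ so small that
\begin{equation}\label{eq-tau}
\tau\nm{a}_{L(D,l)}\leq\min(1,\kappa/2),\qquad\tau\,C(D,l)\leq1.
\end{equation}
Apply \eqref{lemma-cover} to $\rho=\max(\rho_0,\tau)$. The resulting
cover is finite. By \eqref{lemma-glue}, with $s(I)=l$, it suffices to
find on each $I$ a trivialization of size $N'_k$ with $l$-cost at most
$C_0|I|^{2l}$, where $C_0$ depends only on $k$ and $l$. Pick $x_0\in I$.

Suppose first that $\rho_0(x_0)\geq\tau$, so that
$3|I|\leq\rho_0(x_0)\leq11|I|$. We apply \eqref{prop-local} with $n-1$
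in place of $D$. The definition of $\rho_0$ gives
$$3|I|^n\leq\mu\leq(11|I|)^n.$$
For $n\leq j\leq L_l$ we have $|I|^j\sup\nm{a^{(j)}}\leq|I|^n\leq\mu/2$,
which is \eqref{eq-type}. The resulting cost is at most
$C(n-1,l)\,11^n|I|^{2l}$.

Suppose instead that $\rho_0(x_0)<\tau$, so that
$3|I|\leq\tau\leq11|I|$. We apply \eqref{prop-local} with the integer
$D$ chosen above. Now $\mu\geq\kappa|I|^D$. For $D<j\leq L(D,l)$,
$$|I|^j\sup\nm{a^{(j)}}\leq|I|^D\,\tau\nm{a}_{L(D,l)}\leq\mu/2$$
by \eqref{eq-tau}, so \eqref{eq-type} holds. Moreover
$|I|^j\nm{a^{(j)}(x_0)}\leq\tau^n$ for all $j\leq D$. For $j<n$ this
follows from $\rho_0(x_0)<\tau$, for $j=n$ from $\nm{a}_n\leq1$, and for
$j>n$ from \eqref{eq-tau}. Thus $\mu\leq\tau^n$, and the cost is at most
$$C(D,l)\,\tau^{2l+1}\leq\tau^{2l}\leq11^{2l}|I|^{2l}.$$
This bound does not involve $D$ or $\kappa$, and the proof is complete.
\end{proof}

\subsection{Zeros of infinite order}

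\begin{proof}[Proof of \eqref{thm-interval}]
For $s\geq0$ put $n_s=\max(L_s,2s+1)$, with $L_s$ as in
\eqref{prop-finite-order}. We take $L=n_l$, and may assume that
$J=[0,1]$ and $\nm{a}_L=1$. Let $Z$ be the closed set of points at which
$a$ vanishes to infinite order. If $Z$ is empty, apply
\eqref{prop-finite-order} and pad with zeros.

Otherwise, apply \eqref{lemma-cover} to $\rho=\dist(-,Z)$. Every point
of an interval $I\in\mathcal I$ lies within $11|I|$ of $Z$. Taylor's
formula at a nearest point of $Z$ gives
$$\nm{a}_{n,I}\leq(11|I|)^n\nm{a}_n\qquad\text{for all $n$.}$$
Since $I$ does not meet $Z$, we can apply \eqref{prop-finite-order} on
$I$. For each $s$ it provides a trivialization of size $2N'_k$ whose
$s$-cost is at most
$$C_s\,11^{n_s}\nm{a}_{n_s}\,|I|^{2s+1}.$$
For $s=l$ this is at most $C_0|I|^{2l}$, where
$C_0=\max(1,C_l11^{n_l})$. For each $s>l$ there is a $\delta_s>0$,
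depending on $a$, such that it is at most $|I|^{2s}$ whenever
$|I|\leq\delta_s$. We may suppose that the $\delta_s$ decrease to $0$.

Let $s(I)$ be the largest $s>l$ with $|I|\leq\delta_s$, and let $s(I)=l$
if there is none. By (2) of \eqref{lemma-cover}, only finitely many $I$
have length greater than a given $\delta_s$. So each value of $s(I)$
occurs finitely often. Now \eqref{lemma-glue} gives a trivialization of
size $4N'_k=N_k$ whose $l$-cost is bounded in terms of $k$ and $l$. This
completes the induction on $k$.
\end{proof}

\section{Proofs of the theorems}\label{sec-proofs}

\begin{proof}[Proof of Theorem B]
If $E$ is finite dimensional, then $\Ci(M,E)$ is free. If $\dim M=0$,
then $\Ci(M)$ is a product of fields, and every module over it is flat.

Let $\dim M=1$, and let $(f,a)$ be a relation of length $k$ in
$\Ci(M,E)$. We first show that on a compact arc $J\subset M$, identified
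with an interval, we may replace $E$ by a Banach space. Let
$p_1\leq p_2\leq\cdots$ be seminorms defining the topology of $E$. Put
$$m_i=1+\max_{j\leq i}\sup_Jp_i(a^{(j)}),\qquad
\nm{e}=\sup_i\,p_i(e)/m_i.$$
The vectors of finite norm form a Banach space $E_J$, which is
continuously included in $E$. Each derivative of $a$ is bounded in $E_J$
on $J$. Applying Taylor's formula with second order remainder to each
seminorm shows that $a|_J$ is smooth as a function to $E_J^k$. By
\eqref{thm-interval}, the relation has a trivialization
$\sum_jb^J_jc^J_j$ of size $N_k$ on $J$.

Choose a locally finite cover of $M$ by compact arcs, divided into two
families of pairwise disjoint arcs. Choose smooth functions $\chi_J$
supported in the interiors of the arcs, with $\sum\chi_J^2=1$. Summing
the $\chi_Jb_j^J$ and the $\chi_Jc_j^J$ over each family gives a
trivialization of size $2N_k$ on $M$. Hence $\Ci(M,E)$ is flat, by
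\eqref{subsec-relations}.

Finally let $\dim M\geq2$ and let $E$ be infinite dimensional. Choose
linearly independent vectors $e_0,e_1,\ldots\in E$. For each $d$ choose
continuous functionals $\varphi_{d,j}$ with
$\varphi_{d,j}(e_i)=\delta_{ij}$ for $i,j\leq d$. Repeat the proof of
\eqref{prop-plane} with $e_i$ in place of $\psi_{\nu,i}(t)$, measuring
the $\nu$th term with $p_\nu$, and with $\varphi_{d,j}\circ c_r$ in place
of $c_r(-,t_{\nu,j})$. We obtain a relation in $\Ci(\R^2,E)$ with no
trivialization near the origin. Regard it as a relation on a chart of
$M$ which depends only on the first two coordinates. Multiply $f$ and
$a$ by a cutoff function equal to $1$ near the origin, and extend by
zero. A trivialization of the result would restrict to a trivialization
near the origin of the coordinate plane, so none exists.
\end{proof}

Taking $E=\R^{\mathbb N}$, we see that the product of countably many
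copies of $\Ci(M)$ is flat over $\Ci(M)$ exactly when $\dim M\leq1$.

\begin{proof}[Proof of Theorem A]
Let $n=\dim M$ and $m=\dim M'-n$. Suppose that $n\leq1$. Choose a
countable, locally finite cover of $M'$ by open sets
$O_\alpha\cong M_\alpha\times\R^m$ on which the submersion is the
projection to an open subset $M_\alpha\subset M$. Choose $\chi_\alpha$
with compact support in $O_\alpha$ and $\sum\chi_\alpha^2=1$. Let $E$ be
the Fr\'echet space $\prod_\alpha\Ci(\R^m)$, so that
$\Ci(M,E)=\prod_\alpha\Ci(M\times\R^m)$. The $\Ci(M)$-linear maps
$$u\mapsto(\chi_\alpha u)_\alpha,\qquad
(u_\alpha)_\alpha\mapsto\sum_\alpha\chi_\alpha u_\alpha$$
exhibit $\Ci(M')$ as a retract of $\Ci(M,E)$. It is flat by Theorem B.

Suppose that $n\geq2$. Near any point of $M'$ and its image, choose
coordinates in which the submersion is the projection
$\R^n\times\R^m\ra\R^n$. Regard the relation of \eqref{prop-plane} as one
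which depends only on the first two coordinates of $\R^n$ and the first
coordinate of $\R^m$. Its germ has no trivialization, since one would
restrict to a trivialization of the original germ. So the map of rings
of germs is not flat. Multiplying $f$ and $a$ by cutoff functions gives
a relation in $\Ci(M')$ with the same germ, so $\Ci(M')$ is not flat
either.
\end{proof}

\begin{proof}[Proof of Theorem C]
The functor $\pi_0$ preserves coproducts, so $\pi_0(X\{m\})\cong A\{m\}$,
and $A\{m\}$ is discrete. By \eqref{prop-criterion}, $w$ is left proper
if and only if $\pi_i(X\{m\})=0$ for all $i\geq1$ and $m\geq0$. These
groups are computed by \eqref{lemma-tor}. If $A$ is a quotient of
$\Ci(\R)$, they vanish by Theorem A. If $f$ is as in \eqref{prop-plane}
and $A=\Ci(\R^2)/(f_1,f_2,f_3)$, then
$$\pi_1(X\{1\})\cong\Tor_1^{\Ci(\R^2)}\bigl(A,\Ci(\R^3)\bigr)\neq0$$
by \eqref{subsec-relations}.
\end{proof}

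The Corollary is immediate from part (2).

\begin{rem}
The same ring shows that non-negatively graded differential graded
$\Ci$-rings \cite{CR} are not left proper. Choose a resolution $X\ra A$
with $X_0=\Ci(\R^2)$ which is degreewise free over $X_0$. Adjoining a
generator in degree $0$ is a cofibration, and it replaces $X$ by
$X\otimes_{X_0}\Ci(\R^3)$. This has non-zero homology in degree $1$,
whereas $A\{1\}$ is concentrated in degree $0$.
\end{rem}

\begin{proof}[Proof of Theorem D]
For an ordinary theory $S$, the $\infty$-category of simplicial
$S$-algebras is freely generated under sifted colimits by the finitely
generated free algebras \cite[5.5.9.3]{HTT}. Its compact projective
objects are the retracts of these \cite[5.5.8.25]{HTT}. Its
$0$-truncated objects are those weakly equivalent to discrete algebras.

Suppose that simplicial $S$-algebras are left proper. Let $B$ be a
discrete algebra and $F$ a finitely generated free algebra. Then the
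strict coproduct of $B$ and $F$ is a homotopy coproduct, and it is
discrete because $S$ is ordinary. Passing to retracts, we find that the
coproduct of a $0$-truncated object and a compact projective object is
always $0$-truncated. This property is invariant under equivalences of
$\infty$-categories. It fails for simplicial $\Ci$-rings: by part (2) of
Theorem C, the homotopy coproduct $X\{1\}$ of $A$ and $T(1)$ is not
$0$-truncated.
\end{proof}

\end{document}
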